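\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Uniqueness and stability of periodic waves]{Uniqueness, nondegeneracy, and stability of periodic waves in the fractional Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Natali, Le, and Pelinovsky obtained a stability criterion for zero-mean periodic waves of the fractional Korteweg--de Vries equation under a nondegeneracy assumption, which they conjectured to hold always. We prove this conjecture for every dispersion order $\alpha\in(\frac13,2]$. We also show that there is exactly one even single-lobe wave for each speed $c>-1$, and that these waves form a real analytic curve. If $\alpha\in[\frac12,2]$, the momentum increases strictly along the curve, so that every wave is spectrally stable under perturbations of the same period. If $\alpha\in(\frac13,\frac12)$, every wave with $c\geq 5/(1-2\alpha)$ is spectrally unstable.
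\end{abstract}

\maketitle

\section{Introduction}

We consider $2\pi$-periodic solutions of the fractional Korteweg--de Vries (KdV) equation
\begin{equation}\label{fkdv}
u_t+2uu_x-(D^\alpha u)_x=0,
\end{equation}
where $D^\alpha e^{inx}=|n|^\alpha e^{inx}$ and $\alpha\in(\frac13,2]$. Smooth solutions conserve the energy, momentum, and mass,
\[
E(u)=\int_{-\pi}^{\pi}\Big[\frac12(D^{\alpha/2}u)^2-\frac13u^3\Big]dx,\qquad
F(u)=\frac12\int_{-\pi}^{\pi}u^2dx,\qquad M(u)=\int_{-\pi}^{\pi}u\,dx.
\]

For the KdV equation ($\alpha=2$) and the Benjamin--Ono equation ($\alpha=1$), the periodic traveling waves are explicit, and their uniqueness and stability are known \cite{AT,ABS,AN}. For other values of $\alpha$, small waves were studied in \cite{J,LP}, and waves of arbitrary size were constructed as constrained minimizers in \cite{HJ,HS,NLP}. The symmetry of periodic minimizers is treated in \cite{CCM}, and the subject is surveyed in \cite{P}. On the line, uniqueness and nondegeneracy of ground states were proved in \cite{FL}; see \cite{FW,JZZ} for positive solutions which are not assumed to be minimizers. The dependence of a solitary wave on its speed is given by scaling, which is not available when the period is fixed.

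Two works are closest to the present one. Hakkaev and Stefanov \cite{HS} proved for $\alpha\in(\frac12,2]$ that minimizers of the energy at fixed momentum are spectrally stable. They left open whether these minimizers are unique and whether the speed and the profile depend continuously on the momentum. Natali, Le, and Pelinovsky \cite{NLP} constructed a zero-mean wave for every speed $c>-1$. Under a nondegeneracy assumption, they reduced its stability to the sign of one derivative. Our purpose is to remove that assumption, to prove uniqueness, and to determine the sign.

We first fix the notation. A zero-mean traveling wave $u=\psi(x-ct)$ satisfies
\begin{equation}\label{bvp}
D^\alpha\psi+c\psi=\psi^2-b,\qquad b=\frac1{2\pi}\int_{-\pi}^{\pi}\psi^2dx=\frac1\pi F(\psi),\qquad \psi\in X_0,
\end{equation}
where $X_0$ is the subspace of zero-mean functions in $L^2_{\rm per}$. Every other mean value is obtained by a Galilean transformation.

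\begin{definition}
A single-lobe wave is a nonzero solution $\psi\in H^{\alpha/2}_{\rm per}$ of \eqref{bvp} which is even and nonincreasing on $[0,\pi]$.
\end{definition}

Let $\Pi_0$ be the orthogonal projection onto $X_0$, and set
\[
\cL:=D^\alpha+c-2\psi,\qquad \cL|_{X_0}:=\Pi_0\cL\Pi_0\quad\text{on }X_0 .
\]
The wave is called \emph{spectrally stable} if the spectrum of $\partial_x\cL$ in $L^2_{\rm per}$ lies on the imaginary axis, and \emph{spectrally unstable} otherwise. We use the following part of the main theorem of \cite{NLP}.

\begin{theorem}[{\cite[Theorem 1.3]{NLP}}]\label{thm-NLP}
Let $\alpha\in(\frac13,2]$ and $c>-1$. The problem
\begin{equation}\label{var}
\inf\Big\{\int_{-\pi}^{\pi}\big[(D^{\alpha/2}u)^2+cu^2\big]dx:\quad u\in H^{\alpha/2}_{\rm per}\cap X_0,\quad \int_{-\pi}^{\pi}u^3dx=1\Big\}
\end{equation}
has a minimizer, a positive multiple of which is a single-lobe wave $\psi$. Assume that
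\begin{equation}\label{ker}
{\rm Ker}(\cL|_{X_0})={\rm span}(\partial_x\psi).
\end{equation}
Then $\psi$ lies on a local $C^1$ curve of solutions parametrized by $c$. It is spectrally stable if $b'(c)\ge0$. If $b'(c)<0$, then $\partial_x\cL$ has exactly one unstable eigenvalue, which is real.
\end{theorem}

Conjecture 1.6 of \cite{NLP} states that \eqref{ker} always holds for these minimizers. In Section 5 of \cite{NLP} it is further conjectured, on numerical evidence, that $b'(c)>0$ for all $c$ if $\alpha\ge\frac12$, and that $b'$ changes sign once if $\alpha<\frac12$. Our main result is the following.

\begin{theorem}\label{thm-main}
Fix $\alpha\in(\frac13,2]$. There is no single-lobe wave with $c\le-1$, and there is exactly one single-lobe wave $\psi(\cdot,c)$ for every $c>-1$. It satisfies \eqref{ker}, and the mapping $c\mapsto\psi(\cdot,c)\in H^\alpha_{\rm per}$ is real analytic on $(-1,\infty)$. Moreover:
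\begin{itemize}
\item If $\alpha\in[\frac12,2]$, then $b'(c)>0$ and the wave is spectrally stable for every $c>-1$.
\item If $\alpha\in(\frac13,\frac12)$, then $b'$ is positive near $c=-1$, has finitely many zeros, and is negative for $c\ge5/(1-2\alpha)$. For the latter speeds the wave is spectrally unstable, with exactly one unstable eigenvalue.
\end{itemize}
\end{theorem}

\begin{remark}
No variational property or Morse index is assumed in the uniqueness statement. In particular, every single-lobe wave is a multiple of a minimizer of \eqref{var}. One part of the numerical conjecture remains open: for $\alpha<\frac12$ we do not prove that $b'$ has only one zero.
\end{remark}

In Section \ref{sec-pos} we show that a single-lobe wave is, up to a constant, a power series in $\cos^2(x/2)$ with nonnegative coefficients. A similar argument, with differentiation in $|x|^2$, is used in \cite{CW} for a local system on $\mathbb R^N$.

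In Section \ref{sec-high} we treat $\alpha\in[1,2]$ by a Hardy inequality. The substitution used there was suggested by linearizing the height interpolation of Delgadino, Yan, and Yao \cite{DYY}, which is applied to fractional equations on the line in \cite{JZZ}.

In Section \ref{sec-low} we treat $\alpha\in(\frac13,1)$. We show that the Fourier coefficients of the wave form a moment sequence, by adapting Lieb's reflection positivity argument \cite{Lieb} to Hankel matrices. This gives a comparison principle for $\cL|_{X_0}$, with a test function taken from an identity of Kazdan--Warner type \cite{KW}. Positivity of the Fourier transform was used in stability theory in \cite{Albert,AN}. The condition there is log-concavity, whereas our sequences are log-convex.

In Section \ref{sec-cont} we deduce uniqueness from nondegeneracy by continuation, as in \cite{FL}, but with $c$ as the parameter. In Section \ref{sec-stab} we derive an exact substitute for the scaling identity and complete the proof of Theorem \ref{thm-main}.

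\section{Positivity properties of single-lobe waves}\label{sec-pos}

Here we collect the facts which hold for all $\alpha\in(\frac13,2]$. From now on $\psi$ is a single-lobe wave, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(0,\pi)$, and
\[
s:=\frac\alpha2,\qquad p:=-\partial_x\psi,\qquad y:=\cos^2\frac x2,\qquad \psi=2\sum_{n\ge1}a_n\cos nx.
\]

Write \eqref{bvp} as $\psi=(D^\alpha+1)^{-1}[\Pi_0\psi^2+(1-c)\psi]$. Squaring maps $H^r_{\rm per}$ into $H^{2r-1/2}_{\rm per}$ if $0<r<\frac12$, and into itself if $r>\frac12$. Since $3\alpha>1$, iteration shows that $\psi$ is smooth, and that bounds on $|c|$ and $\|\psi\|_{H^{\alpha/2}}$ give bounds on every Sobolev norm of $\psi$. Equation \eqref{bvp} is equivalent to
\begin{equation}\label{four}
(n^\alpha+c)a_n=\sum_{k=1}^{n-1}a_ka_{n-k}+2\sum_{k\ge1}a_ka_{n+k},\qquad n\ge1,
\end{equation}
and it implies
\begin{equation}\label{range}
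\cL p=0,\qquad \cL\psi=-\psi^2-b.
\end{equation}

We use the following operators in $L^2(0,\pi)$:
\[
H_k:=-\partial_x^2+\frac{k(k-1)}{\sin^2x}\quad(k\ge1),\qquad H_*:=-\partial_x^2+\frac1{2\sin^2(x/2)}.
\]
The form domain is $H^1_0(0,\pi)$ for $H_k$, and $\{u\in H^1(0,\pi):u(0)=0\}$ for $H_*$. As forms, $H_k\ge H_1+2$ for $k\ge2$, and $H_2\ge H_*$. By the L\"owner--Heinz inequality,
\begin{equation}\label{LH}
H_k^s\ge(H_1+2)^s\quad(k\ge2),\qquad H_2^s\ge H_*^s.
\end{equation}
Let $H$ be one of these operators and let $V$ be a bounded real function. Then $H^s+V$ has compact resolvent, and its semigroup is positivity improving by subordination. The Perron--Frobenius theory \cite[Section XIII.12]{RS} gives the following facts.
\begin{itemize}
\item[(P1)] The lowest eigenvalue of $H^s+V$ is simple and has a positive eigenfunction. If this eigenvalue is positive, then $(H^s+V)^{-1}$ preserves nonnegativity.
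\item[(P2)] If $(H^s+V)\zeta_0\ge0$ for some nonzero $\zeta_0\ge0$ in the domain, then $H^s+V\ge0$.
\end{itemize}

A smooth even periodic function $f$ is a smooth function of $y\in[0,1]$. Put $J_kf:=\sin^kx\,\partial_y^kf$. The Gegenbauer functions $J_k\cos nx$, $n\ge k$, form an orthogonal basis of eigenfunctions of $H_k$ with eigenvalues $n^2$. Hence $J_kD^\alpha f=H_k^sJ_kf$. We set
\[
\cL_k:=H_k^s+c-2\psi.
\]
In particular, $\cL_1$ is the restriction of $\cL$ to odd functions.

\begin{lemma}\label{lem-abs}
We have $\cL_1\ge0$ and ${\rm Ker}(\cL_1)={\rm span}(p)$. Furthermore,
\begin{equation}\label{series}
p=\tfrac12\sin x\;g(y),\qquad g=\partial_y\psi=\sum_{k\ge0}g_ky^k,
\end{equation}
where $g_k\ge0$ and $g_k$ decays faster than any power of $k$. Consequently $p>0$ on $(0,\pi)$, $c>-1$, and $a_n>0$ for every $n\ge1$.
\end{lemma}

\begin{proof}
The first assertion follows from $p\ge0$, \eqref{range}, (P1), and (P2). By \eqref{LH}, the lowest eigenvalue of $\cL_k$ is then positive for $k\ge2$. Applying $J_k$ to \eqref{bvp} gives
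\[
\cL_kJ_k\psi=\sum_{i=1}^{k-1}\binom ki\,J_i\psi\,J_{k-i}\psi.
\]
Since $J_1\psi=2p\ge0$, induction and (P1) show that $\partial_y^k\psi\ge0$ on $[0,1]$ for every $k\ge1$. By Bernstein's theorem on absolutely monotone functions \cite[Chapter IV]{W}, $g$ equals its Taylor series on $[0,1)$. The coefficients decay rapidly because every derivative of $g$ is bounded as $y\to1$.

Each $y^j$, $j\ge1$, has nonnegative Fourier coefficients, and the coefficient of $\cos x$ is positive. Thus $a_n\ge0$ and $a_1>0$. Equation \eqref{four} with $n=1$ gives $c\ge-1$. For $n\ge2$ it gives $a_n>0$ by induction, and then the case $n=1$ gives $c>-1$.
\end{proof}

By Lemma \ref{lem-abs}, condition \eqref{ker} has to be verified only for even functions. We therefore study even solutions $h\in X_0$ of
\begin{equation}\label{lin}
\Pi_0\cL h=-\lambda\psi,\qquad\lambda\in\{0,1\}.
\end{equation}
Such solutions are smooth. The case $\lambda=0$ describes the kernel, and the case $\lambda=1$ is the equation for $\partial_c\psi$.

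\section{The linearized operator for $\alpha\in[1,2]$}\label{sec-high}

Here we assume $s\in[\frac12,1]$ and prove that $\cL$ is positive on even functions orthogonal to $1$ and $\psi$. For a polynomial $P(y)$, direct differentiation gives
\begin{equation}\label{conj}
H_1(\sin x\,P)=\sin x\,AP,\qquad H_*\big((1-y)P\big)=(1-y)A_*P,
\end{equation}
where $A:=-y(1-y)\partial_y^2+(3y-\frac32)\partial_y+1$ and $A_*:=A+\partial_y$. These two operators are bidiagonal and have the same diagonal:
\[
Ay^k=(k+1)^2y^k-k(k+\tfrac12)y^{k-1},\qquad A_*y^k=(k+1)^2y^k-k(k-\tfrac12)y^{k-1}.
\]
The following lemma compares their fractional powers on polynomials.

\begin{lemma}\label{lem-poly}
Let $\chi(z):=(z^s-1)/(z-1)$, with $\chi(1):=s$. For every $k\ge0$, the polynomial
$(A_*^s-A^s)y^k-\frac12\partial_y\chi(A)y^k$ has nonnegative coefficients.
\end{lemma}

\begin{proof}
For $s=1$ the polynomial is $\frac12\partial_yy^k$. Let $s<1$ and $C_s:=\sin(\pi s)/\pi$. Then
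\[
A_*^s-A^s=C_s\int_0^\infty\big[(A+t)^{-1}-(A_*+t)^{-1}\big]t^sdt,\qquad
\chi(A)=C_s\int_0^\infty(A+t)^{-1}\frac{t^s\,dt}{1+t}.
\]
Only the powers $y^j$ with $j<k$ occur in the polynomial. Put $n=j+1$, $N=k+1$, and
\[
P_n(t):=\prod_{i=n}^N(i^2+t),\qquad \beta:=\prod_{i=j+1}^k i(i+\tfrac12).
\]
The coefficient of $y^j$ in $(A+t)^{-1}y^k$ is $\beta/P_n(t)$. For $A_*$ it is multiplied by $(2j+1)/(2k+1)$. Hence the coefficient of $y^j$ in our polynomial equals
\begin{equation}\label{coef}
C_s\beta\int_0^\infty\Big[\frac{2(N-n)}{2N-1}-\frac1{2n+1}\,\frac{n^2+t}{1+t}\Big]\frac{t^s\,dt}{P_n(t)}.
\end{equation}
We bound $(n^2+t)/(1+t)$ by the decreasing function $(n^2+t)/t$. By Chebyshev's integral inequality, the mean of this function with respect to $t^sdt/P_n(t)$ is largest at $s=\frac12$. Ramanujan's integral \cite{Ram} gives
\[
I_n:=\int_0^\infty\frac{t^{-1/2}dt}{P_n(t)}=\int_{\mathbb R}\Big|\frac{\Gamma(n+i\xi)}{\Gamma(N+1+i\xi)}\Big|^2d\xi
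=\frac{\sqrt\pi\,\Gamma(n)\Gamma(n+\frac12)\Gamma(N-n+\frac12)}{\Gamma(N+\frac12)\Gamma(N+1)\Gamma(N-n+1)}.
\]
Thus $I_{n+1}/I_n=n(n+\frac12)(N-n)/(N-n-\frac12)$, and the mean at $s=\frac12$ is
\[
\frac{I_{n+1}}{I_{n+1}-n^2I_n}=\frac{(2n+1)(N-n)}N.
\]
Since $1/N<2/(2N-1)$, the number \eqref{coef} is positive.
\end{proof}

Define
\begin{equation}\label{defR}
R(x):=\int_0^x(2\psi-1-c)\,p\,\sin t\,dt=\int_0^x\sin t\;(D^\alpha-1)p\,dt.
\end{equation}
The second expression shows that $R(\pi)=0$. Since $\psi$ decreases, the first one shows that $R\ge0$ on $[0,\pi]$. The next lemma is a Hardy inequality with this weight.

\begin{lemma}\label{lem-hardy}
For every $\zeta$ in the domain of $H_2$,
\[
\langle\cL_2\zeta,\zeta\rangle\ge\int_0^\pi U\zeta^2dx,\qquad U:=\frac R{p\sin^2x}.
\]
\end{lemma}

\begin{proof}
The series \eqref{series} converges with all derivatives, so $H_1^s$ and $H_*^s$ can be applied term by term to $p$ and to $\zeta_0:=(1-y)g$. From \eqref{conj}, \eqref{defR}, and the identity $\sin^2x\,(A-1)P=\frac12\partial_x(\sin^3x\,\partial_yP)$ we obtain
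\[
R=\tfrac14\sin^3x\sum_kg_k\,\partial_y\chi(A)y^k.
\]
The equation $\cL_1p=0$ reads $(c-2\psi)g=-\sum_kg_kA^sy^k$ in $L^2_{\rm loc}(0,\pi)$. By Lemma \ref{lem-poly} and $g_k\ge0$,
\[
(H_*^s+c-2\psi)\zeta_0=(1-y)\sum_kg_k(A_*^s-A^s)y^k\ge(1-y)\frac{2R}{\sin^3x}=U\zeta_0.
\]
By (P2), $H_*^s+c-2\psi\ge\min(U,N)$ for every $N>0$. It remains to use \eqref{LH} and let $N\to\infty$.
\end{proof}

\begin{proposition}\label{prop-high}
Let $f\in X_0$ be smooth and even, with $\langle f,\psi\rangle=0$, and let $\Phi(x):=\int_0^xf\,dt$. Then
\[
\langle\cL f,f\rangle\ge2\int_0^\pi p\,\tan\frac x2\;\Phi^2dx.
\]
\end{proposition}

\begin{proof}
Write $\Phi=\tau\sin x$, where $\tau$ is smooth, even, and periodic. Set $\zeta:=\tau'\sin x=f-\Phi\cot x$. Then
\begin{equation}\label{point}
f^2=\zeta^2+\Phi^2+(\Phi^2\cot x)'.
\end{equation}
If $\Phi=\sin nx$, then $\zeta$ is a multiple of $J_2\cos nx$, and $\|f\|^2=\|\zeta\|^2+\|\Phi\|^2$ by \eqref{point}. Expanding a general $\Phi$ in a sine series, we get $\langle D^\alpha f,f\rangle=\langle H_2^s\zeta,\zeta\rangle+\langle H_1^s\Phi,\Phi\rangle$. Multiplying \eqref{point} by $c-2\psi$, integrating by parts, and adding the two identities gives
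\begin{equation}\label{split}
\langle\cL f,f\rangle=\langle\cL_2\zeta,\zeta\rangle+\langle\cL_1\Phi,\Phi\rangle-2\int_0^\pi\tau^2\cos x\,d\mu,\qquad d\mu:=p\sin x\,dx.
\end{equation}

The constraint $\langle f,\psi\rangle=0$ means that $\int\tau\,d\mu=0$. The identity $R(\pi)=0$ means that the $\mu$-mean of $\psi$ is $(1+c)/2$. Let $|\mu|$ be the total mass of $\mu$. By the Cauchy--Schwarz inequality,
\begin{align*}
\int_0^\pi\tau^2d\mu&=\frac1{|\mu|}\iint_{x_1<x_2}\big(\tau(x_2)-\tau(x_1)\big)^2d\mu(x_1)d\mu(x_2)\\
&\le\frac1{|\mu|}\iint_{x_1<x_2}\big(\psi(x_1)-\psi(x_2)\big)\Big(\int_{x_1}^{x_2}\frac{(\tau')^2}p\,dx\Big)d\mu(x_1)d\mu(x_2)
=\frac12\int_0^\pi\frac{R\,(\tau')^2}p\,dx.
\end{align*}
By Lemma \ref{lem-hardy}, $\langle\cL_2\zeta,\zeta\rangle\ge2\int\tau^2d\mu$. Since $\cL_1\ge0$, \eqref{split} yields $\langle\cL f,f\rangle\ge2\int(1-\cos x)\tau^2d\mu$, which is the assertion.
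\end{proof}

\begin{corollary}\label{cor-high}
Let $\alpha\in[1,2]$ and let $h\in X_0$ be an even solution of \eqref{lin}. If $\lambda=0$, then $h=0$. If $\lambda=1$, then $\langle h,\psi\rangle>0$.
\end{corollary}

\begin{proof}
Let $t:=\langle h,\psi\rangle/\|\psi\|^2$ and $f:=h-t\psi$. By \eqref{range} and \eqref{lin},
\[
\langle\cL f,f\rangle=\lambda t\|\psi\|^2-t^2\langle\psi^2,\psi\rangle,
\]
where $\langle\psi^2,\psi\rangle=\langle(D^\alpha+c)\psi,\psi\rangle>0$. If $\lambda t\le0$, Proposition \ref{prop-high} forces $t=0$ and $f=0$. Then $h=0$, and hence $\lambda=0$.
\end{proof}

\section{The linearized operator for $\alpha\in(\frac13,1)$}\label{sec-low}

Here we assume $\alpha\in(\frac13,1)$ and work with Fourier coefficients. Put
\[
\omega:=\sqrt{c^2+4b},\qquad a_0:=\tfrac12(\omega-c)>0,\qquad a_{-n}:=a_n.
\]
Then $b=a_0(a_0+c)$, and the Galilean transform $\varphi=\psi+a_0$ satisfies $D^\alpha\varphi+\omega\varphi=\varphi^2$. Thus
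\begin{equation}\label{gal}
(|n|^\alpha+\omega)a_n=\sum_{j\in\mathbb Z}a_ja_{n-j},\qquad n\in\mathbb Z.
\end{equation}
The following lemma shows that $(a_n)$ is a moment sequence.

\begin{lemma}\label{lem-moment}
There is a positive measure $\rho$ on $(0,\infty)$ of total mass at most $a_0$ such that
\begin{equation}\label{moment}
a_n=\int e^{-nt}d\rho(t),\qquad n\ge1.
\end{equation}
Moreover, $a_0\le1$.
\end{lemma}

\begin{proof}
Fix $\sigma\in\{0,\frac12\}$ and let all indices run over $\{\sigma,\sigma+1,\dots\}$. Put $\nu_0=\frac12$ and $\nu_j=1$ for $j>0$, and define
\[
\mathsf H_{nk}:=\sqrt{\nu_n\nu_k}\,a_{n+k},\qquad \mathsf T_{nk}:=\sqrt{\nu_n\nu_k}\,a_{n-k}.
\]
Both matrices are symmetric with positive entries, $\mathsf T$ is bounded, and $\mathsf H$ is Hilbert--Schmidt. Splitting the sum $\sum_{j\in\sigma+\mathbb Z}a_{n-j}a_{j+k}$ according to the sign of $j$, we rewrite \eqref{gal} as
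\begin{equation}\label{hankel}
[(n+k)^\alpha+\omega]\,\mathsf H_{nk}=(\mathsf{TH}+\mathsf{HT})_{nk}.
\end{equation}
For a real symmetric Hilbert--Schmidt matrix $\mathsf X$, let
\[
\mathcal E(\mathsf X):=\sum_{n,k}[(n+k)^\alpha+\omega]\,\mathsf X_{nk}^2-2\Tr(\mathsf{TX}^2)\in(-\infty,\infty].
\]
Expanding the square and using \eqref{hankel}, we find
\[
\mathcal E(\mathsf X)=\sum_{n,j,k}\mathsf T_{nj}\mathsf H_{nk}\mathsf H_{jk}\Big(\frac{\mathsf X_{nk}}{\mathsf H_{nk}}-\frac{\mathsf X_{jk}}{\mathsf H_{jk}}\Big)^2.
\]
Hence $\mathcal E\ge0$, with equality only for multiples of $\mathsf H$.

Let $\mathsf E_t:={\rm diag}(e^{-nt})$. Since $0<\alpha<1$,
\[
\sum_{n,k}(n+k)^\alpha\mathsf X_{nk}^2=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty\big[\Tr\mathsf X^2-\Tr(\mathsf E_t\mathsf X\mathsf E_t\mathsf X)\big]\frac{dt}{t^{1+\alpha}}.
\]
Write $\mathsf H=\mathsf H_+-\mathsf H_-$ and $|\mathsf H|=\mathsf H_++\mathsf H_-$ in the sense of the spectral theorem. Then $|\mathsf H|^2=\mathsf H^2$, and
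\[
\Tr(\mathsf E_t|\mathsf H|\mathsf E_t|\mathsf H|)-\Tr(\mathsf E_t\mathsf H\mathsf E_t\mathsf H)=4\Tr(\mathsf E_t\mathsf H_+\mathsf E_t\mathsf H_-)\ge0.
\]
Therefore $\mathcal E(|\mathsf H|)\le\mathcal E(\mathsf H)=0$, so that $|\mathsf H|=\pm\mathsf H$. The diagonal of $\mathsf H$ is positive, so $\mathsf H$ is positive semidefinite.

The two choices of $\sigma$ show that $(a_{n+k})_{n,k\ge0}$ and $(a_{n+k+1})_{n,k\ge0}$ are positive semidefinite. By the theorem of Stieltjes \cite[Chapter III]{W}, $(a_n)_{n\ge0}$ is the moment sequence of a positive measure on $[0,\infty)$. This measure is carried by $[0,1)$ because $a_n\to0$. Discarding a possible atom at $0$ and writing the variable as $e^{-t}$ gives \eqref{moment}.

Moment sequences are log-convex, so $a_{k+1}/a_k\ge a_1/a_0$ for $k\ge0$. By \eqref{gal} with $n=1$ and $n=0$,
\[
(1+\omega)a_1=2\sum_{k\ge0}a_ka_{k+1}\ge\frac{2a_1}{a_0}\sum_{k\ge0}a_k^2=(\omega+a_0)a_1,
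\]
which gives $a_0\le1$.
\end{proof}

By \eqref{moment}, the sequence $(a_n)_{n\ge1}$ is decreasing and convex. Chebyshev's inequality gives a further property:
\begin{itemize}
\item[(M)] If $m(t)\ge0$ is nondecreasing, then $a_n^{-1}\int m(t)e^{-nt}d\rho(t)$ is nonincreasing in $n\ge1$.
\end{itemize}

We identify a smooth even function $f=2\sum_{n\ge1}f_n\cos nx$ with the rapidly decreasing sequence $(f_n)_{n\ge1}$, and write $(f,\tilde f):=\sum_{n\ge1}f_n\tilde f_n$. The wave corresponds to $a=(a_n)_{n\ge1}$, and $\cL|_{X_0}$ becomes the symmetric operator
\[
(Lf)_n=(n^\alpha+c)f_n-2\sum_{j\ge1,\,j\ne n}a_{n-j}f_j-2\sum_{j\ge1}a_{n+j}f_j.
\]
We set
\[
B_n:=(n^\alpha+c)a_n,\qquad\kappa:=c+2a_1,\qquad W_n:=(n^\alpha+\kappa)a_n>0,
\]
and $S_0:=\sum_{n\ge1}a_n^2=b/2$, $S_1:=\sum_{n\ge1}a_na_{n+1}$. By \eqref{range}, $La=-B$. By \eqref{four},
\begin{equation}\label{Wconv}
W_n=\sum_{j\in\mathbb Z}\tilde a_j\tilde a_{n-j},\qquad\text{where }\tilde a_0:=a_1\text{ and }\tilde a_j:=a_j\text{ for }j\ne0.
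\end{equation}
The sequence $\tilde a$ is a positive combination of indicator functions of symmetric intervals. Hence $W_n$ is nonincreasing in $n\ge1$.

The next lemma constructs the test sequence for the comparison principle.

\begin{lemma}\label{lem-test}
There is a rapidly decreasing sequence $Y$ such that $(W,Y)=0$ and
\[
C_k:=\sum_{n>k}W_nY_n>0,\qquad Q_k:=\sum_{n>k}a_n(LY)_n>0\qquad\text{for every }k\ge1.
\]
\end{lemma}

\begin{proof}
Let $w:=2\sin x\,\partial_x\psi+\frac23\cos x\,\psi+\frac43a_1$. This function has zero mean, and
\[
w_1=-\tfrac53a_2,\qquad w_n=(n-\tfrac23)a_{n-1}-(n+\tfrac23)a_{n+1}\quad(n\ge2).
\]
For $n\ge2$, the $n$-th coefficient of $2\psi w=2\sin x\,\partial_x(\psi^2)+\frac43\cos x\,\psi^2+\frac83a_1\psi$ is $(n-\frac13)B_{n-1}-(n+\frac13)B_{n+1}+\frac83a_1a_n$. With $d_n:=(n+\frac13)(n+1)^\alpha-(n+\frac23)n^\alpha$, this gives
\begin{equation}\label{Lw}
(Lw)_n=\Big(d_{n-1}-\frac c3\Big)a_{n-1}+\Big(d_n-\frac c3\Big)a_{n+1}-\frac83a_1a_n,\qquad n\ge2.
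\end{equation}
Put $T_k:=\sum_{n\ge k}(d_n-\frac\kappa3)a_na_{n+1}$. A shift of the summation index gives
\begin{equation}\label{tails}
(W,w)=T_1,\qquad\sum_{n>k}W_nw_n=(k+\tfrac13)a_kW_{k+1}+T_{k+1}\quad(k\ge1).
\end{equation}
Since $\psi^2w=\frac23\partial_x(\sin x\,\psi^3)+\frac43a_1\psi^2$, we have $(B,w)=\frac43a_1S_0$. We also have $(a,w)=-\frac13S_1$, $W_1=2S_1+2a_1^2$, and $2S_0-2S_1-a_1^2=\sum_{n\ge1}(a_n-a_{n+1})^2\ge0$. Therefore
\begin{equation}\label{T1}
T_1=\tfrac23a_1(2S_0-S_1)\ge\tfrac13a_1W_1=\tfrac13(1+\kappa)a_1^2.
\end{equation}

We claim that $T_k>0$ for all $k\ge1$. Write $d_n=\bar d_n+\varepsilon_n$, where
\[
\bar d_n:=\Big(\alpha-\frac13\Big)\frac{n^\alpha+(n+1)^\alpha}2,\qquad
\varepsilon_n:=(1+\alpha)\Big[\int_n^{n+1}\xi^\alpha d\xi-\frac{n^\alpha+(n+1)^\alpha}2\Big].
\]
Since $\alpha>\frac13$, the sequence $\bar d_n$ is positive and increasing. The error formula for the trapezoidal rule gives $\varepsilon_n\ge0$ and
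\[
\sum_{n\ge1}\varepsilon_n\le\frac{1+\alpha}8\int_1^\infty|(\xi^\alpha)''|\,d\xi=\frac{\alpha(1+\alpha)}8\le\frac14.
\]
If $\kappa\le0$, the claim is immediate. If $\kappa>0$, then \eqref{T1} gives
\[
\sum_{n\ge1}\Big(\bar d_n-\frac\kappa3\Big)a_na_{n+1}\ge\frac13a_1^2-\frac14a_1^2>0.
\]
The negative terms of this series precede the positive ones, so all its tails are positive. The claim follows because $d_n\ge\bar d_n$.

Now put $\eta:=T_1/W_1\ge a_1/3$, $Y_1:=w_1-\eta$, and $Y_n:=w_n$ for $n\ge2$. By \eqref{tails}, $(W,Y)=0$ and $C_k>0$. For $n\ge2$, \eqref{Lw} and the convexity inequality $2a_n\le a_{n-1}+a_{n+1}$ give
\[
(LY)_n=(Lw)_n+2\eta(a_{n-1}+a_{n+1})\ge\Big(d_{n-1}-\frac\kappa3\Big)a_{n-1}+\Big(d_n-\frac\kappa3\Big)a_{n+1}.
\]
Hence $Q_k\ge T_k+T_{k+1}>0$.
\end{proof}

\begin{proposition}\label{prop-comp}
Let $f$ be a rapidly decreasing sequence. If $[(Lf)_n-2f_1a_n]/W_n$ is nondecreasing in $n$, then $f_n/a_n$ is nondecreasing in $n$.
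\end{proposition}

\begin{proof}
Write $f_n=a_nv_n$ and $(\cM v)_n:=[(Lf)_n-2f_1a_n]/W_n$. Since $La=-B$, we have $\cM1=-1$. For $k\ge1$, let $\theta^k$ be the indicator function of $\{n>k\}$. Computing directly for $n\le k$, and from $\cM\theta^k=-1-\cM(1-\theta^k)$ for $n>k$, we obtain
\[
(\cM\theta^k)_n=
\begin{cases}
\displaystyle-\frac2{W_n}\sum_{j>k}a_j(a_{j-n}+a_{j+n}),&n\le k,\\[12pt]
\displaystyle-1+\frac2{n^\alpha+\kappa}\Big[a_1+\sum_{j=1}^ka_j\frac{a_{n-j}+a_{n+j}}{a_n}\Big],&n>k.
\end{cases}
\]
By \eqref{Wconv}, these numbers lie in $[-2,1]$. The first expression is nonincreasing in $n\le k$, because $a$ is convex and $W$ is nonincreasing. The second is nonincreasing in $n>k$, by (M) with $m(t)=2\cosh jt$. Thus the matrix
\[
\mathsf M_{nk}:=(\cM\theta^k)_{n+1}-(\cM\theta^k)_n
\]
satisfies $|\mathsf M_{nk}|\le3$, and $\mathsf M_{nk}\le0$ for $n\ne k$. Summation by parts, $(W,Y)=0$, and the symmetry of $L$ give
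\begin{equation}\label{adj}
\sum_nC_n\mathsf M_{nk}=\sum_nW_nY_n(\cM\theta^k)_n=\big(Y,L(a\theta^k)\big)=Q_k>0.
\end{equation}

Let $\delta_k:=v_{k+1}-v_k$. We have $a_{k+1}|\delta_k|\le|f_k|+|f_{k+1}|$, which is summable. Hence $\cM$ can be applied term by term to $v=v_1+\sum_k\delta_k\theta^k$, and the hypothesis reads $\mathsf M\delta\ge0$. Write $\delta=\delta^+-\delta^-$, where $\delta^\pm$ are the positive and negative parts. If $\delta_n^-=0$, then $(\mathsf M\delta^-)_n\le0$. If $\delta_n^->0$, then $\delta_n^+=0$ and $(\mathsf M\delta^-)_n\le(\mathsf M\delta^+)_n\le0$. Thus $\mathsf M\delta^-\le0$.

By \eqref{adj} and the signs of the entries, $\sum_nC_n|\mathsf M_{nk}|\le6C_k$. Moreover $C_k\le{\rm const}\cdot a_{k+1}$. So the following double series converges absolutely, and
\[
0\ge\sum_{n,k}C_n\mathsf M_{nk}\delta_k^-=\sum_kQ_k\delta_k^-.
\]
It follows that $\delta^-=0$.
\end{proof}

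\begin{corollary}\label{cor-low}
Let $\alpha\in(\frac13,1)$ and let $h\in X_0$ be an even solution of \eqref{lin}. If $\lambda=0$, then $h=0$. If $\lambda=1$, then $h_n/a_n$ is nondecreasing, and $h_n\ge-\frac12$ for all $n\ge1$.
\end{corollary}

\begin{proof}
From $Lh=-\lambda a$ and $La=-B$ we get
\[
\frac{(Lh)_n-2h_1a_n}{W_n}=-\frac{\lambda+2h_1}{n^\alpha+\kappa},\qquad(h,B)=\lambda S_0.
\]
If $\lambda=0$, we may assume $h_1\ge0$. Proposition \ref{prop-comp} gives $h_n\ge0$ for all $n$, and $(h,B)=0$ gives $h=0$.

Let $\lambda=1$. If $1+2h_1\le0$, Proposition \ref{prop-comp} applied to $-h$ gives $h_n<0$ for all $n$, contrary to $(h,B)>0$. Hence $h_1>-\frac12$, and $h_n/a_n$ is nondecreasing by Proposition \ref{prop-comp}. Finally, $h_n\ge h_1a_n/a_1\ge-\frac12$.
\end{proof}

\section{Continuation in $c$ and uniqueness}\label{sec-cont}

Here we return to the full range $\alpha\in(\frac13,2]$. By Lemma \ref{lem-abs} and Corollaries \ref{cor-high} and \ref{cor-low}, every single-lobe wave has $c>-1$ and satisfies \eqref{ker}. The following lemma connects each wave to the zero solution.

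\begin{lemma}\label{lem-cont}
Every single-lobe wave with speed $c_0$ lies on a real analytic curve $c\mapsto\psi(\cdot,c)\in H^{2+\alpha}_{\rm per}$ of single-lobe waves, defined on an open interval containing $(-1,c_0]$. Along this curve $\psi\to0$ as $c\to-1$. Two such curves which meet coincide on their common interval.
\end{lemma}

\begin{proof}
The map $(\psi,c)\mapsto D^\alpha\psi+c\psi-\Pi_0\psi^2$ is analytic from even zero-mean functions in $H^{2+\alpha}_{\rm per}$ to those in $H^2_{\rm per}$. At a single-lobe wave its derivative in $\psi$ is Fredholm of index zero, and is invertible by \eqref{ker}. The implicit function theorem gives a locally unique analytic curve of solutions. Local uniqueness and connectedness give the last assertion of the lemma.

The second eigenvalue of $\cL_1$ is positive at $c_0$ and remains positive nearby. Since $\cL_1\partial_x\psi=0$ along the curve, zero remains the lowest eigenvalue. By (P1), $\partial_x\psi$ keeps its sign on $(0,\pi)$, so the local curve consists of single-lobe waves.

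Let $(c_-,c_0]$, with $c_-\ge-1$, be the maximal interval of continuation to the left. The function $h=\partial_c\psi$ solves \eqref{lin} with $\lambda=1$. Put
\[
\gamma(c):=\langle\psi^2,\psi\rangle=2\pi\sum_{n\ge1}(n^\alpha+c)a_n^2.
\]
As in \cite{NLP}, \eqref{range} gives $\gamma'=-3\langle\cL\psi,h\rangle=3\|\psi\|^2>0$. Hence $\sum_{n\ge2}(n^\alpha-1)a_n^2$ is bounded on $(c_-,c_0]$. From \eqref{four} we have $1+c\ge2a_2$ and $(2^\alpha+c)a_2\ge a_1^2$, so
\begin{equation}\label{a1}
2a_1^2\le(1+c)(2^\alpha+c).
\end{equation}
The curve is therefore bounded in $H^{\alpha/2}_{\rm per}$, hence in every Sobolev space. So it has limit points in $H^{2+\alpha}_{\rm per}$ as $c\to c_-$, and each of them is an even solution which is nonincreasing on $[0,\pi]$.

The inequalities $(1+c)\|\psi\|^2\le\gamma\le\|\psi\|^2\max\psi$ give $\max\psi\ge1+c$. If $c_->-1$, a limit point is thus a single-lobe wave, and the local curve through it extends the given one. Hence $c_-=-1$. By \eqref{a1}, each limit point has $\int_0^\pi p\sin x\,dx=\pi a_1=0$, so it is zero.
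\end{proof}

\begin{corollary}\label{cor-unique}
For every $c>-1$ there is exactly one single-lobe wave. It is real analytic in $c$, and $b'(c)\to2^\alpha-1$ as $c\to-1$.
\end{corollary}

\begin{proof}
Existence follows from Theorem \ref{thm-NLP}. At $(\psi,c)=(0,-1)$, the linearization $D^\alpha+c$ on even zero-mean functions has the simple eigenvalue $1+c$, which crosses zero transversally. By the Crandall--Rabinowitz theorem \cite{CR}, the nonzero solutions near this point lie on one smooth curve parametrized by $a_1$. From \eqref{four} we obtain the Stokes expansion
\[
c=-1+\frac{2a_1^2}{2^\alpha-1}+O(a_1^4),\qquad b=2a_1^2+O(a_1^4).
\]
Thus, for $c$ near $-1$, only one small solution has $a_1>0$. By Lemma \ref{lem-cont}, the curves through any two single-lobe waves meet near $c=-1$, and hence coincide. The limit of $b'$ follows from the same expansion.
\end{proof}

\section{Spectral stability}\label{sec-stab}

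Here we determine the sign of $b'(c)$. With $h:=\partial_c\psi$ we have
\begin{equation}\label{bprime}
b'(c)=\frac2\pi\langle h,\psi\rangle=4(h,a).
\end{equation}
For $\alpha\in[1,2]$ this is positive by Corollary \ref{cor-high}, so let $\alpha\in(\frac13,1)$. Dilations of $x$ do not preserve the period, but dilations of the measure $\rho$ in \eqref{moment} do. To compute their effect, we introduce
\[
G(r):=\frac1{e^r-1},\qquad q(r):=-\frac d{dr}\big[rG(r)\big]=\int_0^1\frac{u\,du}{u+(1-u)e^r}.
\]
The integral shows that $0<q<1$, $q(0)=\frac12$, $q$ is decreasing, and $e^rq(r)$ is increasing on $\mathbb R$. Moreover,
\[
-q'(2u)=\frac{u\cosh u-\sinh u}{2\sinh^3u}
\]
is even and decreases in $|u|$. Indeed, the numerator and the denominator vanish at $0$, and the quotient $u/(3\sinh2u)$ of their derivatives decreases for $u>0$. It follows that
\[
m(t):=2\int\big[q(r-t)+q(r+t)\big]d\rho(r)
\]
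is positive, bounded, and nondecreasing on $[0,\infty)$. Put $e_n:=\int m(t)e^{-nt}d\rho(t)$ for $n\ge1$. The following lemma replaces the scaling identity for solitary waves.

\begin{lemma}\label{lem-scale}
For every $\alpha\in(\frac13,1)$ and $c>-1$,
\begin{equation}\label{scale}
\alpha c\,(h,a)+(h,e)=\Big(\alpha-\frac12\Big)S_0+\frac12\iint q(r+t)\,d\rho(r)d\rho(t).
\end{equation}
\end{lemma}

\begin{proof}
For ${\rm Re}\,\xi>0$ and $r,t>0$, let $a(\xi):=\int e^{-\xi t}d\rho(t)$ and
\begin{align*}
K(\xi;r,t)&:=e^{-\xi t}\big[G(r-t)+G(r+t)\big]+e^{-\xi r}\big[G(t-r)+G(r+t)\big]\\
&=(\xi-1)\frac{\int_t^re^{(1-\xi)u}du}{\int_t^re^udu}+(e^{-\xi t}+e^{-\xi r})G(r+t).
\end{align*}
The second expression shows that $K$ is smooth across $r=t$ and that $|K|\le|\xi-1|+2G(r+t)$. This bound is integrable, since $\iint G(r+t)\,d\rho\,d\rho=S_0$. Summing geometric series gives
\begin{equation}\label{Kn}
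K(n;r,t)=\sum_{j\in\mathbb Z\setminus\{0,n\}}e^{-|j|r-|n-j|t},\qquad n\ge1.
\end{equation}
By \eqref{four}, the identity
\begin{equation}\label{interp}
(\xi^\alpha+c)\,a(\xi)=\iint K(\xi;r,t)\,d\rho(r)d\rho(t)
\end{equation}
holds at all positive integers. The difference of the two sides, divided by $1+\xi$, is bounded and analytic in ${\rm Re}\,\xi>0$. The positive integers violate the Blaschke condition for this half-plane, so \eqref{interp} holds for all such $\xi$.

The first expression for $K$ gives
\[
(r\partial_r+t\partial_t-\xi\partial_\xi+1)K=-e^{-\xi t}\big[q(r-t)+q(r+t)\big]-e^{-\xi r}\big[q(t-r)+q(r+t)\big].
\]
Set $z_n:=-na'(n)=\int nte^{-nt}d\rho$. This sequence decreases rapidly, since $z_n\le a(n/2)$. We put $\xi=n$ in the last identity and integrate in $r$ and $t$. Using \eqref{Kn} for the derivatives in $r,t$ and \eqref{interp} for the derivative in $\xi$, we get
\[
-2\sum_{j\in\mathbb Z\setminus\{0,n\}}z_{|j|}a_{n-j}+(n^\alpha+c)z_n-\alpha n^\alpha a_n+B_n=-e_n.
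\]
That is, $Lz=(\alpha-1)B-\alpha ca-e$. Hence $Z:=z-(1-\alpha)a$ satisfies $LZ=-\alpha ca-e$. Since $Lh=-a$, the left side of \eqref{scale} equals $(a,Z)$. Finally, symmetrizing in $r$ and $t$,
\[
(a,z)=-\frac12\iint(r+t)G'(r+t)\,d\rho\,d\rho=\frac12S_0+\frac12\iint q(r+t)\,d\rho\,d\rho,
\]
which proves \eqref{scale}.
\end{proof}

\begin{lemma}\label{lem-sign}
If $\alpha\in[\frac12,1)$, then $b'(c)>0$ for every $c>-1$. If $\alpha\in(\frac13,\frac12)$, then $b'(c)<0$ for every $c\ge5/(1-2\alpha)$.
\end{lemma}

\begin{proof}
Let $\alpha\ge\frac12$ and suppose that $b'(c)=0$, so that $(h,a)=0$. The sequence $h_n/a_n$ is nondecreasing by Corollary \ref{cor-low}, and $e_n/a_n$ is nonincreasing by (M). Chebyshev's inequality with the weights $a_n^2$ gives
\[
S_0\,(h,e)\le(h,a)\,(a,e)=0.
\]
So the left side of \eqref{scale} is nonpositive, whereas the right side is positive. Hence $b'$ has no zeros. It is positive near $c=-1$ by Corollary \ref{cor-unique}, and therefore everywhere.

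Let $\alpha<\frac12$. Since $q(r+t)\le q(r)$ and $q(r)\ge e^{-t}q(r-t)$, we have
\[
0\le m(t)-m(0)\le2\int\big[q(r-t)-q(r)\big]d\rho(r)\le2a_0(1-e^{-t}).
\]
Thus $0\le e_n-m(0)a_n\le2a_0(a_n-a_{n+1})$. Together with $h_n\ge-\frac12$, this gives
\[
(h,e)\ge m(0)(h,a)-a_0a_1\ge m(0)(h,a)-a_0^2.
\]
The last term in \eqref{scale} is at most $a_0^2/4$, and $2S_0=a_0(a_0+c)$. By \eqref{bprime} and \eqref{scale},
\[
\big(\alpha c+m(0)\big)\,b'(c)\le a_0\big[5a_0-(1-2\alpha)(a_0+c)\big].
\]
If $c\ge5/(1-2\alpha)$, then $\alpha c+m(0)>0$, and the right side is negative because $0<a_0\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The restriction $c>-1$ and condition \eqref{ker} follow from Lemma \ref{lem-abs} and Corollaries \ref{cor-high} and \ref{cor-low}. Existence, uniqueness, analyticity, and the positivity of $b'$ near $c=-1$ are given by Corollary \ref{cor-unique}. The other statements on the sign of $b'$ follow from \eqref{bprime}, Corollary \ref{cor-high}, and Lemma \ref{lem-sign}. For $\alpha<\frac12$, the zeros of the analytic function $b'$ lie in a compact subset of $(-1,\infty)$, so there are finitely many. By uniqueness, $\psi(\cdot,c)$ is the wave of Theorem \ref{thm-NLP}, and that theorem converts the sign of $b'$ into the stated stability and instability.
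\end{proof}

\begin{thebibliography}{99}

\bibitem{Albert} J.~P. Albert, \emph{Positivity properties and stability of solitary-wave solutions of model equations for long waves}, Comm. Partial Differential Equations \textbf{17} (1992), 1--22.

\bibitem{AT} C.~J. Amick and J.~F. Toland, \emph{Uniqueness and related analytic properties for the Benjamin--Ono equation --- a nonlinear Neumann problem in the plane}, Acta Math. \textbf{167} (1991), 107--126.

\bibitem{ABS} J. Angulo Pava, J.~L. Bona, and M. Scialom, \emph{Stability of cnoidal waves}, Adv. Differential Equations \textbf{11} (2006), 1321--1374.

\bibitem{AN} J. Angulo Pava and F. Natali, \emph{Positivity properties of the Fourier transform and the stability of periodic travelling-wave solutions}, SIAM J. Math. Anal. \textbf{40} (2008), 1123--1151.

\bibitem{CCM} X. Cabr\'e, G. Csat\'o, and A. Mas, \emph{Periodic solutions to integro-differential equations: variational formulation, symmetry, and regularity}, arXiv:2404.06462.

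\bibitem{CW} R. Chen and J. Wang, \emph{Uniqueness and nondegeneracy of positive solutions for a quadratic Schr\"odinger system}, arXiv:2612.05010.

\bibitem{CR} M.~G. Crandall and P.~H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. \textbf{8} (1971), 321--340.

\bibitem{DYY} M.~G. Delgadino, X. Yan, and Y. Yao, \emph{Uniqueness and nonuniqueness of steady states of aggregation-diffusion equations}, Comm. Pure Appl. Math. \textbf{75} (2022), 3--59.

\bibitem{FW} M.~M. Fall and T. Weth, \emph{Nondegeneracy properties and uniqueness of positive solutions to a class of fractional semilinear equations}, arXiv:2310.10577.

\bibitem{FL} R.~L. Frank and E. Lenzmann, \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\mathbb R$}, Acta Math. \textbf{210} (2013), 261--318.

\bibitem{HS} S. Hakkaev and A.~G. Stefanov, \emph{Stability of periodic waves for the fractional KdV and NLS equations}, arXiv:1907.05149.

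\bibitem{HJ} V.~M. Hur and M.~A. Johnson, \emph{Stability of periodic traveling waves for nonlinear dispersive equations}, SIAM J. Math. Anal. \textbf{47} (2015), 3528--3554.

\bibitem{JZZ} Y. Jiang, X. Zeng, and H.-S. Zhou, \emph{Uniqueness and nondegeneracy of positive solutions for a class of fractional Schr\"odinger equations in $\mathbb R$}, arXiv:2611.20376.

\bibitem{J} M.~A. Johnson, \emph{Stability of small periodic waves in fractional KdV-type equations}, SIAM J. Math. Anal. \textbf{45} (2013), 3168--3193.

\bibitem{KW} J.~L. Kazdan and F.~W. Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of Math. \textbf{99} (1974), 14--47.

\bibitem{LP} U. Le and D.~E. Pelinovsky, \emph{Convergence of Petviashvili's method near periodic waves in the fractional Korteweg--de Vries equation}, SIAM J. Math. Anal. \textbf{51} (2019), 2850--2883.

\bibitem{Lieb} E.~H. Lieb, \emph{Two theorems on the Hubbard model}, Phys. Rev. Lett. \textbf{62} (1989), 1201--1204.

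\bibitem{NLP} F. Natali, U. Le, and D.~E. Pelinovsky, \emph{New variational characterization of periodic waves in the fractional Korteweg--de Vries equation}, Nonlinearity \textbf{33} (2020), 1956--1986. Statement numbers refer to arXiv:1907.01412.

\bibitem{P} D.~E. Pelinovsky, \emph{Traveling waves in fractional models}, in: Fractional Dispersive Models and Applications, Nonlinear Systems and Complexity \textbf{37}, Springer, 2024, 155--186.

\bibitem{Ram} S. Ramanujan, \emph{Some definite integrals}, Messenger Math. \textbf{44} (1915), 10--18.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem{W} D.~V. Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.

\end{thebibliography}

\end{document}
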